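\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}

\begin{document}

\title[Adding a Club to $\omega_n$ and Preserving GCH]
{Adding a Club to $\omega_n$ with Finite Conditions and Preserving GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification.}
Primary: 03E40. Secondary: 03E05, 03E35}

\thanks{\emph{Key words and phrases.} Side conditions, finite conditions,
club shooting, GCH, diamond plus}

\begin{abstract}
Krueger and Mota proved that coherent adequate type forcings preserve CH, and
used this to add a club to $\omega_2$ with finite conditions while preserving CH.
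We strengthen both results.
Every coherent adequate type forcing on $H(\lambda)$, where
$\cf(\lambda) > 2^\omega$, forces $\diamondsuit^+$.
Under GCH, for every $2 \le n < \omega$ and every fat stationary set
$S \subseteq \omega_n$, there is a forcing with finite conditions which
preserves all cofinalities and GCH, and adds a club subset of $S$ with no
infinite subset in the ground model.
\end{abstract}

\maketitle

Baumgartner \cite{baum} showed how to add a club subset of $\omega_1$ using
finite conditions.
His club has no infinite subset in the ground model.
Friedman \cite{friedman} and Mitchell \cite{mitchell} found analogous posets for
$\omega_2$, based on Todor\v cevi\'c's method of models as side conditions
\cite{todor}, and Neeman \cite{neeman} recast them in terms of finite
$\in$-chains of models of two sizes.
These posets for $\omega_2$ destroy CH.
Answering a question of Friedman, Krueger and Mota \cite{km} constructed one
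which does not.
They deduced this from their main theorem, that every coherent adequate type
forcing on $H(\lambda)$ forces CH when $2^\omega < \lambda$.

Our first result strengthens the conclusion of that theorem.

\begin{thmA}
If $\cf(\lambda) > 2^\omega$, then every $(S,\mathcal Y)$ coherent adequate type
forcing on $H(\lambda)$ forces $\diamondsuit^+$.
\end{thmA}

For regular $\lambda$ the hypothesis is the same as in \cite{km}.
The closest earlier results are in Section 7 of Kuzeljevi\'c and
Todor\v cevi\'c \cite{kt}: the poset of finite matrices of countable models
forces $\diamondsuit$, and under CH its continuous version forces
$\diamondsuit^+$.
Those posets consist of side conditions alone and are $\omega_2$-c.c.\ under CH.
Theorem A allows a working part and assumes neither continuity nor a chain
condition.

Our main result extends the solution of Friedman's problem to every $\omega_n$.

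\begin{thmB}
Assume GCH.
Let $2 \le n < \omega$ and let $S \subseteq \omega_n$ be fat.
There is a poset $\p$ of finite sets, ordered by reverse inclusion, in which each
condition $p$ determines a finite set $I(p) \subseteq S$, such that:
\begin{enumerate}
\item $\p$ is strongly proper on a stationary set, and is strongly proper if
$S = \omega_n$;
\item $\p$ preserves all cofinalities and GCH, and forces $\diamondsuit^+$;
\item for a generic filter $G$, the set $C = \bigcup \{ I(p) : p \in G \}$ is
club in $\omega_n$;
\item if $\gamma \notin I(p)$, then some extension of $p$ forces that
$\gamma \notin C$.
In particular, $C$ has no infinite subset in the ground model.
\end{enumerate}
\end{thmB}

For $n \ge 3$ we know of no published construction of such a club with finite
conditions which preserves cardinals, even if CH is allowed to fail.
The direct approach would use $\in$-chains of models of three sizes, and it runs
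into the obstacles presented by Veli\v ckovi\'c in \cite{ak}.
Neeman has described side conditions of three sizes in lectures, and Gallart has
studied symmetric systems, in the sense of \cite{am}, with models of two sizes.
Side conditions for larger cardinals have also been used with infinite
conditions, as in \cite{mw}.

Our conditions involve models of $n$ sizes, but we ask for strong genericity only
for the countable ones.
Larger cardinals and GCH are preserved by means of pairs of isomorphic models,
following the argument for CH in \cite{km}.
The difficulty is to show that a condition commits only finitely many ordinals to
the club.
To do this we translate a configuration whose smallest models have size
$\omega_k$ into one whose smallest models have size $\omega_{k+1}$.
After $n-1$ translations we are left with a finite chain of transitive models.
The tags which we use to control extensions are a form of the decorations of
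\cite{neeman}.
The action of isomorphisms between large models on smaller models resembles that
in Velleman's simplified gap-2 morasses \cite{velleman}.

\bigskip

Section 1 proves a reflection lemma and a covering lemma.
Section 2 proves Theorem A, and is the only section which depends on \cite{km}.
Section 3 introduces systems of models and states their main properties, which
are proved in Sections 4 and 5.
Section 6 proves Theorem B and records what remains open.

\section{Reflection and Covering}

Let $\lambda \ge \omega_2$ be a cardinal of uncountable cofinality, and let
$\mathcal H = (H(\lambda),\in,Y)$, where $Y$ codes a well-ordering of
$H(\lambda)$.
Let $\chi$ be a large regular cardinal.
A \emph{model} is an elementary substructure of $\mathcal H$, and an
\emph{expansion} is an expansion of $\mathcal H$ by finitely many predicates.

The intersection of two models is a model, and there is at most one isomorphism
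between two models.
If $\sigma$ is an isomorphism between models which include $\omega_k$, and
$F \in \mathrm{dom}(\sigma)$ has size at most $\omega_k$, then
$F \subseteq \mathrm{dom}(\sigma)$ and $\sigma(F) = \sigma[F]$.

All of our posets are subsets of $H(\lambda)$.
A condition $q$ is \emph{strongly $N$-generic} if every dense subset of
$\p \cap N$ is predense below $q$.

The first lemma is the reflection argument of \cite[Lemma 2.2]{km}.

\begin{lemma}\label{reflect}
Let $\mathfrak A$ be an expansion and $\mathcal Y$ a family of models of size
$\mu$.
Suppose that $P^* \prec H(\chi)$ contains $\mathfrak A$ and $\mathcal Y$ and is
closed under $\mu$-sequences.
If $N \in \mathcal Y$ and $N \prec \mathfrak A$, then there are
$M \in \mathcal Y \cap P^*$ with $M \prec \mathfrak A$ and an isomorphism
$\tau : N \to M$ of substructures of $\mathfrak A$ which is the identity on
$N \cap P^*$.
\end{lemma}

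\begin{proof}
Let $\pi$ be the transitive collapsing map of $N$, and let $\mathfrak N$ be the
collapsed structure, with the predicates of $\mathfrak A$.
By closure, $H(\mu^+) \subseteq P^*$, and so $\mathfrak N$ and
$\pi \restriction (N \cap P^*)$ belong to $P^*$.
The model $N$ witnesses that some member of $\mathcal Y$ is elementary in
$\mathfrak A$ and collapses to $\mathfrak N$ by a map extending
$\pi \restriction (N \cap P^*)$.
Let $M$ be a witness in $P^*$.
\end{proof}

The next lemma takes the place of a chain condition.

\begin{lemma}\label{cover}
Let $\dot f$ be a $\p$-name for a function from a cardinal $\mu < \lambda$ into
$H(\lambda)^V$.
Let $\mathfrak A$ be an expansion with predicates for $\p$, its ordering, and
$R = \{ (w,\xi,y) : w \Vdash \dot f(\xi) = \check y \}$.
Suppose that $\tau : N \to M$ is an isomorphism between elementary substructures
of $\mathfrak A$ which is the identity on $N \cap \mu$, and that
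$M \subseteq P \in N$.
If $q$ is strongly $N$-generic and forces $\tau[\dot G \cap N] \subseteq \dot G$,
then $q$ forces that the range of $\dot f$ is a subset of $P$.
\end{lemma}

\begin{proof}
Call $w$ bad if $R(w,\xi,y)$ holds for some $\xi$ and some $y \notin P$.
The set of conditions which are bad or have no bad extension is dense, and is
definable in $\mathfrak A$ from $P$.
So a generic filter $G$ containing $q$ contains such a condition $w \in N$.
Suppose that $w$ is bad, and take witnesses $\xi$ and $y$ in $N$.
Then $\tau(w) \in G$ and $R(\tau(w),\xi,\tau(y))$ holds.
Hence $y = \tau(y) \in M \subseteq P$, a contradiction.
So $w$ has no bad extension, and the conclusion follows.
\end{proof}

\section{Forcing $\diamondsuit^+$}

Recall that $\diamondsuit^+$ asserts that there are countable sets
$\mathcal A_\alpha$, for $\alpha < \omega_1$, such that for every
$X \subseteq \omega_1$ there is a club $D$ with
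$X \cap \alpha, D \cap \alpha \in \mathcal A_\alpha$ for all $\alpha \in D$.
In this section we assume that $\cf(\lambda) > 2^\omega$.
The \emph{height} of a countable model $N$ is $N \cap \omega_1$.

Let $G$ be generic for a poset $\p$ which preserves $\omega_1$.
A \emph{code} is a function
$f : \mathcal P(\omega)^V \to \p \times \omega_1 \times 2$ in $V$.
Note that codes belong to $H(\lambda)$.
The \emph{trace} of $f$ is the set of $(r,\beta,i)$ such that
$f(r) = (w,\beta,i)$ for some $w \in G$.
We say that $f$ is a code for $X \subseteq \omega_1$ if the projection of its
trace to $\omega_1 \times 2$ is the characteristic function of $X$.

Suppose that every $\omega_1$-sequence from $H(\lambda)^V$ in $V[G]$ is covered
by a ground model set of size $(2^\omega)^V$.
Then every $X \subseteq \omega_1$ has a code.
To see this, fix a name $\dot X$ for its characteristic function, and consider
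the triples $(w,\beta,i)$ with $w \Vdash \dot X(\beta) = i$.
For each $\beta$ choose one with $w \in G$, cover the chosen triples by a ground
model set of such triples, and enumerate this set by the reals of $V$.

\begin{lemma}\label{diamond}
Let $\mathcal M \in V[G]$ be a family of countable models from $V$ such that:
\begin{enumerate}
\item any two members of the same height are isomorphic by a map which preserves
membership in $G$;
\item every real of $V$ belongs to some member, and a real which belongs to one
member belongs to all members of greater height;
\item every $X \subseteq \omega_1$ has a code $f$ such that, at each sufficiently
large height occurring in $\mathcal M$, some member contains a code with the same
trace as $f$.
\end{enumerate}
Then $\diamondsuit^+$ holds in $V[G]$.
\end{lemma}

\begin{proof}
Isomorphisms fix reals and countable ordinals.
Since $\mathcal P(\omega)^V$ is uncountable, the heights are unbounded in
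$\omega_1$.
Let $b(r)$ be the least height of a member containing the real $r$.
Choose $N_\alpha \in \mathcal M$ of height greater than $\alpha$, and let
$\mathcal A_\alpha$ consist of the subsets of $\alpha$ definable with parameters
in $\mathfrak N_\alpha = (N_\alpha,\in,G \cap N_\alpha,b \cap N_\alpha)$.

Given $X$, let $T$ be the trace of a code as in (3).
By (1) and (3), there is $\alpha_0$ such that $T \cap N_\alpha$ is definable in
$\mathfrak N_\alpha$ for all $\alpha > \alpha_0$.
Let $h(\beta)$ be the least value of $b(r)$ for a triple $(r,\beta,i) \in T$, and
let $D$ be the club of $\alpha > \alpha_0$ which are closed under $h$.
If $\alpha \in D$ and $\beta < \alpha$, then by (2) a triple attaining $h(\beta)$
belongs to $N_\alpha$.
So $X \cap \alpha$ and $h \restriction \alpha$, and therefore $D \cap \alpha$,
are definable in $\mathfrak N_\alpha$.
\end{proof}

Now let $\p$ be an $(S,\mathcal Y)$ coherent adequate type forcing.
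Here $S \cap \cof(\omega_1)$ is stationary in $\omega_2$, $\mathcal Y$ is a
stationary set of countable models, and each condition $p$ has a finite side
condition $A_p \subseteq \mathcal Y$.
As in \cite{km}, it is understood that $q \le p$ implies $A_p \subseteq A_q$.
The poset preserves $\omega_1$ by \cite[Lemma 2.1]{km}.
We use the following properties.
\begin{enumerate}
\item[(a)] Members of $A_p$ of equal height are isomorphic.
If $M, N \in A_p$ and $M$ has smaller height, then $M$ belongs to a member of
$A_p$ isomorphic to $N$.
\item[(b)] If $\sigma$ is an isomorphism between members of $A_q$, $q \le w$,
and $w \in \mathrm{dom}(\sigma)$, then $q \le \sigma(w)$.
\item[(c)] The condition $p$ is strongly $N$-generic for all $N \in A_p$.
\item[(d)] Let $M, N \in \mathcal Y$ be isomorphic by a map which is the identity
on $M \cap N$, and let $p \in M \cap N$.
Suppose that either $M \cap \omega_2 = N \cap \omega_2$, or there are
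$\beta \in M$ and $\beta^* \in N$ in $S \cap \cof(\omega_1)$ with
$M \cap \beta = N \cap \beta^*$ and $M \cap \omega_2 \subseteq \beta^*$.
Then $M, N \in A_q$ for some $q \le p$.
\end{enumerate}
Properties (a), (b), and (c) come from clauses (II), (III), and (V) of the
definition in \cite[Section 2]{km}.
Property (d) is an instance of clause (IV), since the last parts of the proofs of
\cite[Lemmas 2.2 and 3.3]{km} show that such a pair is $(S)$ coherent adequate.
Its set of remainder points is empty in the first case and is
$\{ \beta, \beta^* \}$ in the second.

\begin{proof}[Proof of Theorem A]
We first prove the covering property.
Let $p$ be a condition, $\dot f$ a name for a function from $\omega_1$ into
$H(\lambda)^V$, and $\mathfrak A$ an expansion as in Lemma \ref{cover} which also
has a predicate for $S$.
Fix a countably closed $P^* \prec H(\chi)$ of size $2^\omega$ which includes the
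cardinal $2^\omega$ and contains $p$, $\mathfrak A$, and $\mathcal Y$.
If CH holds, choose it so that $\beta^* := P^* \cap \omega_2$ is in
$S \cap \cof(\omega_1)$.
The set $P := P^* \cap H(\lambda)$ belongs to $H(\lambda)$.
So we can fix $N \in \mathcal Y$ with $N \prec \mathfrak A$ and $p, P \in N$.

Let $\tau : N \to M$ be given by Lemma \ref{reflect}.
Then $M \subseteq P$, $\tau$ is the identity on $M \cap N$, and $p \in M$.
If CH fails, then $M \cap \omega_2 = N \cap \omega_2$.
If CH holds, then $\tau(\beta^*)$ and $\beta^*$ satisfy the second alternative
of (d).
So there is $q \le p$ with $M, N \in A_q$.
By (b), (c), and Lemma \ref{cover}, $q$ forces that $P$ covers the range of
$\dot f$.

Thus every subset of $\omega_1$ in $V[G]$ has a code.
Let $\mathcal M = \bigcup \{ A_p : p \in G \}$.
By (d) with $M = N$, every element of $H(\lambda)^V$ belongs to a member of
$\mathcal M$.
By (a), it then belongs to some member at each greater height of $\mathcal M$.
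Together with (a) and (b), this gives the hypotheses of Lemma \ref{diamond}.
\end{proof}

\section{Nodes and Systems}

For the rest of the paper assume GCH, fix $2 \le n < \omega$, and let
$\lambda = \omega_n$.
Fix a set $S \subseteq \lambda$ which is fat in the sense of \cite{as}, and let
$Y$ code $S$.
All that we use about $S$ is that its intersection with any club contains a
closed set of order type $\omega_{n-1} + 1$.
Let $S^*$ be the set of $\gamma \in S$ such that $S$ contains a club subset of
$\gamma$.
The limit points of such a club are again in $S^*$.

\begin{definition}
For $k < n$, a \emph{$k$-model} is a model $N$ such that $\omega_k \subseteq N$,
$|N| = \omega_k$, and $\sup(N \cap \lambda) \in S^*$.
If $k > 0$, we also require that $N$ is either \emph{closed}, meaning closed
under $\omega_{k-1}$-sequences, or is the union of $\omega_{k-1}$ many of its
elements.
The \emph{height} of $N$ is the ordinal $\delta(N) = N \cap \omega_{k+1}$.
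\end{definition}

Isomorphic $k$-models have the same height, and if one is closed then so is the
other.

\begin{lemma}\label{exist}
For all $j < n$ and $z \in H(\chi)$, there is $P^* \prec H(\chi)$ containing $z$
and closed under sequences of length less than $\omega_j$ such that
$P^* \cap H(\lambda)$ is a $j$-model.
\end{lemma}

\begin{proof}
Equip $H(\chi)$ with a well-ordering.
Take a continuous chain $\langle W_i : i < \lambda \rangle$ of elementary
substructures of size $\omega_{n-1}$ such that
$\omega_{n-1} \cup i \cup \{ z, \mathcal H \} \subseteq W_i$ and $W_{i+1}$
contains all $\omega_{n-2}$-sequences from $W_i$.
By fatness, there are $\beta \in S$ of cofinality $\omega_{n-1}$ with
$W_\beta \cap \lambda = \beta$ and a club $e \subseteq S \cap \beta$.
For $j = n-1$ take $W_\beta$.
For $j < n-1$ take $X \cap W_\beta$, where $X \prec H(\chi)$ has size $\omega_j$,
includes $\omega_j \cup \{ z, \mathcal H, e \}$, and is closed under sequences of
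length less than $\omega_j$.
This works because $\sup(X \cap \beta)$ is a limit point of $e$.
\end{proof}

Let $k < n-1$, and let $K$ be a model of size $\omega_k$ which includes
$\omega_k$.
Define
$$
K^+ = \bigcup \{ F \in K : |F| \le \omega_{k+1} \}.
$$
Equivalently, $K^+$ is the set of values of functions in $K$ with domain
$\omega_{k+1}$.
So it is the Skolem hull of $K \cup \omega_{k+1}$, and it has the same suprema as
$K$ in $\omega_{k+2}$ and in $\lambda$.
If $N$ is a $k$-model, then $N^+$ is therefore a $(k+1)$-model.
For a $(k+1)$-model $P \in N$, let $P_N = (N \cap P)^+$.

\begin{lemma}
The set $P_N$ is a $(k+1)$-model of height $\sup(N \cap \delta(P))$.
If $P$ is closed, then $N \cap P$ and $P_N$ belong to $P$.
Otherwise $P_N = P$.
\end{lemma}

\begin{proof}
Clearly $P_N \subseteq P$, and the height is as stated.
If $P$ is not closed, then $P = \bigcup K$ for some $K \in N$ with
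$K \subseteq P$ and $|K| \le \omega_k$.
Then $K \subseteq N \cap P$, so $P_N = P$.

If $P$ is closed, then $N \cap P \in P$, and hence $P_N \in P$.
The ordinal $\gamma = \sup(P \cap \lambda)$ has cofinality $\omega_{k+1}$, and
$N$ contains a club $e \subseteq S \cap \gamma$.
So $\sup(P_N \cap \lambda) = \sup(N \cap \gamma)$ is a limit point of $e$, and
is in $S^*$.
\end{proof}

A \emph{$k$-reflection} is a triple $(N,P,M)$ such that $N$ and $M$ are
$k$-models, $P$ is a closed $j$-model for some $j > k$, $M \in P \in N$, and
there is an isomorphism $\tau : N \to M$ which is the identity on $N \cap P$.
Note that $M \cap \tau(P) = N \cap P$.
The reflection is \emph{short} if $j = k+1$, and \emph{long} otherwise.

\begin{lemma}\label{long}
If $(N,P,M)$ is a long $k$-reflection, then $(N^+,P,M^+)$ is a
$(k+1)$-reflection, and its isomorphism $\tau^+$ extends $\tau$.
\end{lemma}

\begin{proof}
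The model $P$ is closed under $\omega_{k+1}$-sequences.
Consider functions $f_1,\ldots,f_m \in N$ with domain $\omega_{k+1}$ and a
formula $\varphi$.
The set of $(\xi_1,\ldots,\xi_m)$ such that
$\mathcal H \models \varphi(f_1(\xi_1),\ldots,f_m(\xi_m))$ belongs to $N \cap P$,
and so is fixed by $\tau$.
Hence $\tau^+(f(\xi)) = \tau(f)(\xi)$ defines an isomorphism from $N^+$ onto
$M^+$ extending $\tau$.
If $f(\xi) \in P$, we may modify $f$ in $N$ so that all of its values are in $P$.
Then $f \in N \cap P$, so $\tau^+$ fixes $f(\xi)$.
Finally, $M^+ \in P \in N^+$.
\end{proof}

\begin{definition}
We define \emph{$k$-nodes} by downward recursion on $k < n$.
Let $N$ be a $k$-model and let $e \in H(\lambda)$.
A $k$-node $a$ with \emph{main base} $N_a = N$ and \emph{label} $e$ is one of the
following:
\begin{enumerate}
\item a \emph{simple} node $(N;e)$;
\item a \emph{twin} node $(N,P,M;e)$, where $(N,P,M)$ is a $k$-reflection;
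\item a \emph{compound} node $(N,b;e)$, where $b$ is a $(k+1)$-node and
$N \in N_b$.
\end{enumerate}
The \emph{bases} of $a$ are $N$ and, for a twin node, also $M$.
Its \emph{height} is $\delta(a) = \delta(N)$.
\end{definition}

All $(n-1)$-nodes are simple.
For $k < n-1$, we translate a $k$-node $a$ into a $(k+1)$-node $a^+$ with label
$a$:
\begin{itemize}
\item if $a$ is simple or a short twin, then $a^+ = (N^+;a)$;
\item if $a$ is a long twin, then $a^+ = (N^+,P,M^+;a)$;
\item if $a$ is compound, then $a^+$ is $b$ with its label changed to $a$.
\end{itemize}
Repeating this, we reach an $(n-1)$-node $\bar a$, from which $a$ can be
recovered.

A \emph{tag on $a$} is a pair $(\bar a,z)$, where $z \in H(\lambda)$.
We also allow tags $(\emptyset,z)$ on $\emptyset$, and we set
$\delta(\emptyset) = 0$.
A tag $(\bar a,z)$ will be a promise that every base which contains $a$ also
contains $z$.
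Tags and the different kinds of nodes are coded so that they can be told apart.

Let $Z$ be a finite set of $(n-1)$-nodes and tags, and let $I(Z) \subseteq S$ be
the set of heights of its $(n-1)$-nodes.
A $k$-node $a$ is a \emph{$k$-node of $Z$} if $\bar a \in Z$, and then its bases
are \emph{$k$-bases of $Z$}.
We omit the bar when speaking of tags and of members of $Z$.
We need three more notions.
\begin{itemize}
\item A \emph{$k$-symmetry} of $Z$ is a finite composition of maps
$\tau^{\pm 1}$, where each $\tau$ is the isomorphism of a twin $j$-node of $Z$
with $j \ge k$.
We allow the identity of $H(\lambda)$, which is the only $k$-symmetry for
$k \ge n-1$.
For $k < n$, a $k$-symmetry is an isomorphism between models which include
$\omega_k$.
If it is defined at a $k$-node, then it is defined on all elements of the bases
of that node, and it preserves the height.
\item The set $Z$ \emph{fits} $a$ if $Z \in N_a$ and the following hold.
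If $a = (N,P,M;e)$, where $P$ is a $j$-model, then $P$ is a $j$-base of $Z$.
If $a = (N,b;e)$, then $Z$ fits $b$.
For a base $K$ of $a$, we then write $Z_K$ for the image of $Z$ under the
isomorphism from $N_a$ to $K$.
\item A set $Z' \supseteq Z$ is \emph{clean} over $Z$ if every tag in $Z'$ which
is on $\emptyset$ or on a node of $Z$ belongs to $Z$.
This relation is transitive.
\end{itemize}

We will define an operation $Z * a$, which puts the $k$-node $a$ on top of $Z$.
For $k = n-1$ let $Z * a = Z \cup \{ a \}$.
For smaller $k$ it is defined by downward recursion in Section 5.

\begin{definition}\label{system}
A \emph{$k$-system} is a set $Z = Z_m$ built by the recursion
$$
Z_0 = t_0, \qquad Z_i = (Z_{i-1} * a_i) \cup t_i \quad (1 \le i \le m),
$$
where $a_0 = \emptyset$, each later $a_i$ is a $k$-node which $Z_{i-1}$ fits, and
$t_i$ is a finite set of tags on $a_i$.
We call $a_0,\ldots,a_m$ the \emph{spine} of $Z$.
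A tag $t$ on $\emptyset$ or on a $k$-node of $Z$ is \emph{$k$-admissible} for $Z$
if some $k$-system includes $Z \cup \{ t \}$.
\end{definition}

Call a property or an operation \emph{invariant} if it is preserved by
isomorphisms between models.
For an operation, this includes the requirement that a model which contains the
arguments contains the value.
Anything definable in $\mathcal H$ is invariant.
So is the property of being a model, since it is expressed by a set of formulas.
Hence the notions defined above are invariant whenever $*$ is.
When a construction requires choosing a symmetry, or a witness to a first order
statement, we take the least one, so that the construction is invariant.

\begin{thm}\label{main}
For each $k < n$, the operation $*$ is invariant, and every $k$-system is a
$j$-system whenever $k \le j < n$.
If a $k$-system $Z$ fits a $k$-node $a$, then:
\begin{enumerate}
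\item[(A)] $Z * a$ contains $a$ and no tag on $a$, and $Z * a \subseteq Z' * a$
for every $k$-system $Z' \in N_a$ which includes $Z$;
\item[(B)] for each base $K$ of $a$, $(Z * a) \cap K = Z_K$, and $Z * a$ is clean
over $Z_K$;
\item[(C)] every tag of $Z * a$, and every $k$-node of $Z * a$ other than $a$, is
mapped into some $Z_K$ by a $(k+1)$-symmetry of $Z * a$.
\end{enumerate}
Moreover, let $Z$ be any $k$-system, let $0 < \gamma < \lambda$ be outside
$I(Z)$, and let $\eta$ be the largest element of
$(I(Z) \cup \{ 0 \}) \cap \gamma$.
Then:
\begin{enumerate}
\item[(D)] there is a finite set $x$ of tags which are $k$-admissible for $Z$,
depending invariantly on $Z$ and $\gamma$, such that
$I(Z') \cap (\eta,\gamma] = \emptyset$ for every $k$-system
$Z' \supseteq Z \cup x$.
\end{enumerate}
\end{thm}

The proof is by downward induction on $k$ and occupies the next two sections.

\section{Amalgamating over a Base}

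In this section we fix $k$ and assume that Theorem \ref{main} holds at all levels
$j \ge k$, except possibly for (D).
Throughout, $Z$ is a $k$-system, written as in Definition \ref{system}.

\begin{lemma}\label{restrict}
\begin{enumerate}
\item If $a$ is a $k$-node of $Z$, then $Z \cap N_a$ is a $k$-system which fits
$a$, and $(Z \cap N_a) * a \subseteq Z$.
For each base $K$ of $a$, $Z \cap K = (Z \cap N_a)_K$ and $Z$ is clean over
$Z \cap K$.
\item The set $Z$ is closed under its $k$-symmetries.
A $k$-symmetry which is defined at $a$, where $a$ is $\emptyset$ or a node of
$Z$, is defined at every tag on $a$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) follows from (1), applied to the twin nodes of levels $j \ge k$.
So by downward induction we may assume (2) for $(k+1)$-symmetries.

We prove (1) by induction on $m$.
For $a = a_m$ it follows from (B), since no tag on $a_m$ belongs to a base of
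$a_m$.
Suppose that $a \in (Z_{m-1})_K$ for a base $K$ of $a_m$.
Then the bases of $a$ are subsets of $K$, and we apply the inductive hypothesis
to $Z \cap K = (Z_{m-1})_K$.
By (C), any other $k$-node $a$ is mapped to one of these by a $(k+1)$-symmetry
$\rho$.
This map is defined on the bases of $a$, and on the tags in $Z$ on $\emptyset$
and on the nodes of $Z$ in those bases.
As $Z$ is closed under $\rho^{\pm 1}$, statement (1) passes from $\rho(a)$ to $a$
by invariance.
\end{proof}

\begin{lemma}\label{spine}
\begin{enumerate}
\item $Z \cap N_{a_i} = Z_{i-1}$ for $i \ge 1$, the tags on $a_i$ in $Z$ are
those of $t_i$, and $\delta(a_0) < \cdots < \delta(a_m)$.
\item By suitable $k$-symmetries of $Z$, every $k$-node of $Z$ is mapped to some
$a_i$, every $k$-base onto some $N_{a_i}$, and every tag into some $t_i$.
No $k$-node of $Z$ other than $a_m$ has height $\delta(a_m)$.
\item If $Z' \supseteq Z$ is a $k$-system with no new tags on $a_0,\ldots,a_m$,
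then $Z'$ is clean over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (A) and (B), and statement (2) follows from (C) by
induction on $m$.
For (3), consider a tag $t \in Z'$ on a node $a$ of $Z$.
By (2) for $Z'$, $a$ is a $k$-node.
So a $k$-symmetry $\rho$ of $Z$ maps $a$ to some $a_i$.
By Lemma \ref{restrict}(2), $\rho(t) \in Z'$.
Then $\rho(t) \in Z$, and hence $t \in Z$.
\end{proof}

In particular, $Z$ and $k$ determine the spine, and the heights of the $k$-nodes
of $Z$ are those on the spine.

\begin{proposition}\label{amalg}
Let $K$ be a $k$-base of $Z$, and let $D \in K$ be a $k$-system with
$Z \cap K \subseteq D$.
Then there is a least $k$-system $Z[D]$ which includes $Z \cup D$.
Its spine is the image of the spine of $D$ under a $k$-symmetry of $Z$, followed
by those $a_i$ with $\delta(a_i) \ge \delta(K)$, and these nodes carry the
corresponding tags of $D$ and $Z$.
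The system $Z[D]$ is clean over $D$.
If $D$ is clean over $Z \cap K$, then $Z[D]$ is also clean over $Z$.
\end{proposition}

\begin{proof}
Let $\rho$ be a $k$-symmetry of $Z$ mapping $K$ onto $N_{a_i}$.
Let $Z'_{i-1} = \rho(D)$, which includes $Z_{i-1}$, and let
$Z'_l = (Z'_{l-1} * a_l) \cup t_l$ for $i \le l \le m$.
Inductively, $Z'_{l-1}$ includes $Z_{l-1}$ by (A) and belongs to $N_{a_l}$ by
invariance, so it fits $a_l$.
Let $Z[D] = Z'_m$.
This system includes $Z$ and is closed under $\rho^{\pm 1}$, so
$Z[D] \cap K = D$.

Any $k$-system which includes $Z \cup D$ includes $\rho(D)$.
By Lemma \ref{restrict}(1) and (A), it then includes each $Z'_l$.
The statements about cleanness follow from Lemma \ref{restrict}(1) and
Lemma \ref{spine}.
\end{proof}

\begin{lemma}\label{tags}
Let $t$ be a tag on $a$, where $a$ is $\emptyset$ or a $k$-node of $Z$, and let
$\delta(a) = \delta(a_i)$.
Then $t$ is $k$-admissible for $Z$ iff either $i = m$, or some $k$-symmetry of
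$Z$ maps $t$ into a $k$-base of $Z$ of height $\delta(a_{i+1})$.
For any finite set $x$ of $k$-admissible tags, there is a $k$-system including
$Z \cup x$ which depends invariantly on $Z$ and $x$.
\end{lemma}

\begin{proof}
Suppose that $Z' \supseteq Z \cup \{ t \}$ is a $k$-system and $i < m$.
Let $\rho$ be a $k$-symmetry of $Z$ with $\rho(a) = a_i$.
By Lemma \ref{restrict} for $Z'$, $\rho(t)$ is defined and belongs to
$N_{a_{i+1}}$.

Conversely, suppose that every $t \in x$ satisfies the criterion.
If $i = m$, add $t$ to $t_m$.
Otherwise a $k$-symmetry maps $t$ into $N_{a_{i+1}}$.
By Lemma \ref{spine}(2) for $Z_i$, the image is a tag on $a_i$, and we add it to
$t_i$.
Now run the recursion of Definition \ref{system} with the enlarged sets of tags.
As in the previous proof, the result is a $k$-system which includes $Z$.
It is closed under the symmetries which we used, so it includes $x$.
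\end{proof}

We will use the following consequences without comment.
Admissibility depends only on the nodes of $Z$.
A $k$-admissible tag on $a$ belongs to every $k$-base of $Z$ which contains $a$,
and every $k$-symmetry of $Z$ defined at $a$ maps it to a $k$-admissible tag.
If $(a,F)$ is $k$-admissible, $|F| \le \omega_k$, and $z \in F$, then $(a,z)$ is
$k$-admissible.

We can now prove Theorem \ref{main} for $k = n-1$.
Statements (A), (B), and (C) are immediate.
For (D), let $\delta(a_i) = \eta$ and take $x = \{ (a_i,\gamma) \}$.
This tag is admissible by Lemma \ref{tags}.
In any $(n-1)$-system which includes $Z \cup x$, every base of height greater
than $\eta$ contains $\gamma$, and so has height greater than $\gamma$.

\section{Passing to Smaller Models}

Fix $k < n-1$, and assume Theorem \ref{main} for all levels above $k$.
In this section, systems and their spines, bases, symmetries, and admissible tags
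are understood to be of level $k+1$ unless another level is given.

Let $N$ be a $k$-model and $U \in N$ a system.
Define $U^N$ by modifying the spine of $U$ as follows.
Immediately before each node whose main base $P$ is closed, insert the node
$(P_N;\emptyset)$ with no tags.
The old members of the spine keep their tags.
Nodes of the form $(P_N;\emptyset)$ or $(N^+;\emptyset)$ will be called
\emph{auxiliary}.

\begin{lemma}\label{insert}
\begin{enumerate}
\item $U^N$ is a system, is clean over $U$, and belongs to every $(k+1)$-model
which contains $U$.
\item For every base $P$ of $U$, the set $U^N \cap P$ equals
$(U \cap P)^N * (P_N;\emptyset)$ if $P$ is closed, and $(U \cap P)^N$ otherwise.
\item If $U' \in N$ is a system which includes $U$, then
$U^N \subseteq (U')^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue by induction on the length of the spine.
Let $P$ be the main base of its last node.
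Since $U \cap P \in N \cap P$, the inductive hypothesis gives
$(U \cap P)^N \in P_N \subseteq P$.
Also $P_N \in P$ if $P$ is closed.
So the last steps in the construction of $U^N$ are legitimate, and
$U \subseteq U^N$ by (A) and (B).
Cleanness follows from Lemma \ref{spine}.
A $(k+1)$-model which contains $U$ includes the bases of $U$.
So it contains the inserted nodes, and hence contains $U^N$.

(2) For a main base on the spine, this follows from Lemma \ref{spine}(1).
Any base $P$ is the image of such a base $P'$ under a symmetry of $U$.
The restriction $\sigma : P' \to P$ of this symmetry maps $U \cap P'$ to
$U \cap P$ and $U^N \cap P'$ to $U^N \cap P$.
Being the unique isomorphism from $P'$ to $P$, it belongs to $N$.
So for every closed $(k+1)$-model $Q \subseteq P'$ in $N$, we have
$\sigma(N \cap Q) = N \cap \sigma[Q]$, and hence $\sigma(Q_N) = (\sigma[Q])_N$.
Therefore $\sigma$ carries the equation for $P'$ to the equation for $P$.

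(3) We use induction on the length of the spine of $U$.
Let $b$ be its last node and $P = N_b$.
By (2), (A), and the inductive hypothesis,
$U^N \cap P \subseteq (U')^N \cap P$.
Since $b$ is a node of $(U')^N$, Lemma \ref{restrict}(1) and (A) give
$(U^N \cap P) * b \subseteq (U')^N$.
The other members of $U^N$ are tags in $U$.
\end{proof}

\begin{definition}\label{star}
Let $a$ be a $k$-node with main base $N$, and let $U$ be a system which fits $a$.
\begin{enumerate}
\item If $a$ is simple or a long twin, let $U * a = U^N * a^+$.
\item If $a$ is compound, let $U * a = (U^N * (N^+;\emptyset)) * a^+$.
\item If $a = (N,P,M;e)$ is a short twin, let
$$
U * a = (U^N * a^+)[W], \quad \text{where } W = (U_M)^M * (M^+;\emptyset),
$$
and the amalgamation is over the base $P$.
\end{enumerate}
\end{definition}

By Lemma \ref{insert}(1), in each use of $*$ on the right the system fits the
node.
Let us check that the amalgamation in (3) is defined.
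Since $M \in P$, we have $W \in P$.
Let $\tau : N \to M$ be the isomorphism.
As $U \cap P \in N \cap P$, we have $U_M \cap \tau(P) = U \cap P$.
As $M \cap \tau(P) = N \cap P$, we have $\tau(P)_M = P_N$, and $Q_M = Q_N$ for
every base $Q$ of $U \cap P$.
So by Lemma \ref{insert}(2),
$$
(U^N * a^+) \cap P = (U \cap P)^N * (P_N;\emptyset) = W \cap \tau(P).
$$
Thus $W$ includes $(U^N * a^+) \cap P$, and it is clean over this set by
Lemma \ref{restrict}(1).

The operation just defined is invariant.
In the next three lemmas, $U$, $a$, and $N$ are as in Definition \ref{star}, and
$K$ ranges over the bases of $a$.

\begin{lemma}\label{basic}
The set $U * a$ is a system whose spine ends with $a^+$, and it has no tag on
$a^+$.
It is clean over each $U_K$, and it increases with $U$.
Each of its tags, and each of its $k$-nodes other than $a$, is mapped into some
$U_K$ by a symmetry of $U * a$.
\end{lemma}

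\begin{proof}
The first two sentences follow from Lemma \ref{insert}, Proposition \ref{amalg},
and (A) and (B) at level $k+1$.
For a long twin we also use that $\tau^+(U) = U_M$.
For a short twin, monotonicity holds because the amalgam is the least system
which includes both of its parts.

Up to symmetries of $U * a$, its spine consists of members of the spines of the
sets $U_K$ with their tags, auxiliary nodes, and $a^+$.
An auxiliary node has label $\emptyset$, so it is not the translation of a
$k$-node.
The last sentence now follows from Lemma \ref{spine}(2).
\end{proof}

\begin{lemma}\label{push}
Every tag in $K$ which is admissible for $U_K$ is admissible for $U * a$.
Moreover, $(U * a) \cap K = U_K$.
\end{lemma}

\begin{proof}
Let $x \in K$ be a finite set of tags which are admissible for $U_K$.
By Lemma \ref{tags}, some system in $K$ includes $U_K \cup x$.
It has the form $U'_K$ for a system $U' \supseteq U$ in $N$.
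Then $U' * a$ is a system which includes $(U * a) \cup x$.
This proves the first statement.

Let $b \in (U * a) \cap K$ be an $(n-1)$-node, and let $\gamma$ be its height.
Suppose that $\gamma \notin I(U_K)$.
Let $x$ be given by (D) at level $k+1$ for $U_K$ and $\gamma$.
Then $x \in K$.
So some system includes $U_K \cup x \cup \{ b \}$, contrary to the choice of $x$.
Hence $\gamma \in I(U_K)$.
An $(n-1)$-system has at most one $(n-1)$-node of each height, so $b \in U_K$.
It follows that any tag in $(U * a) \cap K$ is on $\emptyset$ or on a node of
$U_K$, and by cleanness it belongs to $U_K$.
\end{proof}

By Lemmas \ref{basic} and \ref{push}, every $k$-system is a $(k+1)$-system, and
(A), (B), and (C) hold at level $k$.
So Section 4 applies at level $k$, and it remains to prove (D).
The main point is that an admissible tag, which may lie outside $N$, can be kept
admissible by a promise made inside $N$.

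\begin{lemma}\label{pull}
Let $t$ be admissible for $U * a$.
Then there is a tag $t' \in N$, admissible for $U$, such that $t$ is admissible
for $U' * a$ whenever $U' \in N$ is a system which includes $U$ and for which
$t'$ is admissible.
\end{lemma}

\begin{proof}
Let $t = (b,z)$.
Symmetries of $U * a$ are symmetries of $U' * a$, so we may replace $t$ by its
image under one of them.
By the description of the spine of $U * a$, there are three cases.

\bigskip

\emph{Case 1:} $b = a^+$.
Then $t$ is admissible for every $U' * a$, and we let
$t' = (\emptyset,\emptyset)$.

\bigskip

\emph{Case 2:} $b$ is on the spine of $U * a$ and comes from one of the auxiliary
nodes introduced in Definition \ref{star}.
If that node is $(Q_K;\emptyset)$, then $\delta(b) = \sup(K \cap \delta(Q))$, and
the next height on the spine is $\delta(Q)$.
If it is $(N^+;\emptyset)$, the next height is $\delta(a^+)$.
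If it is $(M^+;\emptyset)$, the next height is $\delta(P)$.

In each case the same two heights are consecutive on the spine of $U' * a$.
For the first case, note that the spine of $U'_K$ has a node of height
$\delta(Q)$, whose main base is isomorphic to $Q$ and hence closed.
By Lemma \ref{tags}, $t$ is admissible for $U' * a$.
Again let $t' = (\emptyset,\emptyset)$.

\bigskip

\emph{Case 3:} $b$ is on the spine of $U_K$, where $K = N$ unless $a$ is a short
twin.
Let $Q$ be the main base of the next node on that spine.
If there is none, let $Q = H(\lambda)$ and $Q_K = K^+$.
Then $Q_K$ is a base of $U * a$ which contains $b$, so $z \in Q_K$.
Fix $F \in K \cap Q$ of size at most $\omega_{k+1}$ with $z \in F$.
By Lemma \ref{tags}, $(b,F)$ is admissible for $U_K$.
Let $t'$ be its image under the isomorphism from $K$ to $N$.

If $t'$ is admissible for $U'$, then $(b,F)$ is admissible for $U'_K$, and hence
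for $U' * a$ by Lemma \ref{push}.
Therefore $(b,z)$ is admissible for $U' * a$.
\end{proof}

\begin{proposition}\label{guard}
Let $Z$ be a $k$-system and let $t$ be $(k+1)$-admissible for $Z$.
There is a finite set $x(Z,t)$ of tags which are $k$-admissible for $Z$,
depending invariantly on $Z$ and $t$, such that $t$ is $(k+1)$-admissible for
every $k$-system $Z' \supseteq Z \cup x(Z,t)$.
\end{proposition}

\begin{proof}
In this proof spines are of level $k$.
Write $Z$ as in Definition \ref{system}.
If $m = 0$, let $x(Z,t) = \{ (\emptyset,t) \}$.
Otherwise let
$$
x(Z,t) = \{ (a_m,t) \} \cup x(Z_{m-1},t'),
$$
where $t' \in N_{a_m}$ is given by Lemma \ref{pull} for $Z_{m-1}$, $a_m$, and
$t$.
For $i < m$, the tag on $a_i$ in this set belongs to $N_{a_{i+1}}$.
So all of these tags are $k$-admissible.

We prove the conclusion, for all $Z$ and $t$ at once, by induction on the length
of the spine of $Z'$.
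If $Z'$ has no nodes, then $t$ is a tag on $\emptyset$ and is admissible.
Otherwise let $a$ be the last node of the spine, and let $U = Z' \cap N_a$.
It suffices to show that $t$ is admissible for $U * a$.

Suppose that $a = a_m$.
Then $U$ includes $Z_{m-1} \cup x(Z_{m-1},t')$.
So $t'$ is admissible for $U$ by the inductive hypothesis, and we are done by the
choice of $t'$.

Suppose that $a \ne a_m$.
By (C), a $(k+1)$-symmetry $\rho$ of $Z'$ maps the tag $(a_m,t)$ into a base $K$
of $a$.
By Lemma \ref{restrict}, $\rho$ maps $t_m$ into $K$.
If $m > 0$, it also maps $N_{a_m}$, and with it $Z_{m-1}$, into $K$.
By invariance, $\rho(Z)$ and $\rho(x(Z,t)) = x(\rho(Z),\rho(t))$ are defined and
belong to $K$.
As $Z'$ is closed under $\rho$, both are subsets of $Z' \cap K = U_K$.
By the inductive hypothesis, $\rho(t)$ is admissible for $U_K$.
By Lemma \ref{push} it is admissible for $U * a$, and hence so is $t$.
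\end{proof}

To prove (D) at level $k$, let $y$ be the set given by (D) at level $k+1$ for $Z$
and $\gamma$, and let $x = \bigcup \{ x(Z,t) : t \in y \}$.
Let $Z' \supseteq Z \cup x$ be a $k$-system.
By Proposition \ref{guard} and Lemma \ref{tags}, some $(k+1)$-system includes
$Z' \cup y$.
So $I(Z') \cap (\eta,\gamma] = \emptyset$.
This completes the proof of Theorem \ref{main}.

\section{Adding a Club Preserving GCH}

\begin{definition}
Let $\p$ be the set of $0$-systems, with $q \le p$ if $p \subseteq q$.
\end{definition}

By GCH, $|\p| = \lambda$.
We verify the statements of Theorem B.

\begin{proposition}\label{strong}
Every $q \in \p$ is strongly $K$-generic for each of its $0$-bases $K$.
If $\rho$ is a $0$-symmetry of $q$ and $w \in \mathrm{dom}(\rho)$, then $q$
forces that $w \in \dot G$ iff $\rho(w) \in \dot G$.
\end{proposition}

\begin{proof}
Let $r \le q$.
Then $r \cap K \in \p \cap K$, and by Proposition \ref{amalg} every extension of
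$r \cap K$ in $K$ is compatible with $r$.
This proves the first statement.
The second holds because every $r \le q$ is closed under $\rho^{\pm 1}$.
\end{proof}

If $N$ is a $0$-model and $p \in N \cap \p$, then $p * (N;\emptyset)$ is a
strongly $N$-generic extension of $p$.
The $0$-models form a stationary set by Lemma \ref{exist}, and if $S = \lambda$
then every countable model is a $0$-model.
This proves Theorem B(1).

\begin{proposition}
Let $\dot C$ name $\bigcup \{ I(p) : p \in \dot G \}$.
Then $\dot C$ is forced to be a club subset of $S$.
If $\gamma \notin I(p)$, then some extension of $p$ forces that
$\gamma \notin \dot C$.
\end{proposition}

\begin{proof}
If $p$ and an ordinal $\alpha$ belong to a $0$-model $N$, then
$I(p * (N;\emptyset))$ has an element above $\alpha$.
So $\dot C$ is unbounded.
Heights of nodes are nonzero, so suppose that $0 < \gamma < \lambda$ and
$\gamma \notin I(p)$.
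By (D) and Lemma \ref{tags}, there are $q \le p$ and $\eta < \gamma$ such that
$q$ forces $\dot C \cap (\eta,\gamma] = \emptyset$.
This proves the second statement.
By density, it also shows that no ordinal below $\lambda$ outside $\dot C$ is a
limit point of $\dot C$.
\end{proof}

The next lemma supplies the isomorphic models used to preserve cofinalities and
GCH.

\begin{lemma}\label{twins}
Let $k < j < n$, let $\mathfrak A$ be an expansion, and let $p \in \p$.
There are $p' \le p$ and a closed $j$-model $P$ with the following property.
For all $r \le p'$ and $z \in H(\lambda)$, some $q \le r$ has a twin $k$-node
$(N,P,M;e)$ such that $z \in N$ and $\tau : N \to M$ is an isomorphism between
elementary substructures of $\mathfrak A$.
\end{lemma}

\begin{proof}
Suppose that a condition $s$ fits an $i$-node $b$, and
$s \in N_0 \in \cdots \in N_{i-1} \in N_b$, where each $N_l$ is an $l$-model.
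Let $b_i = b$, and let $b_l = (N_l,b_{l+1};\emptyset)$ for $l < i$.
Then $s$ fits $b_0$, and $s * b_0$ is an extension of $s$ with an $i$-node which
differs from $b$ at most in its label.

Using Lemma \ref{exist}, choose such a chain
$p \in N_0 \in \cdots \in N_{j-1}$.
Then choose $P^*$ as in that lemma for $j$, containing this chain,
$\mathfrak A$, and the set of $k$-models.
Let $P = P^* \cap H(\lambda)$.
By the first paragraph, $P$ is a $j$-base of some $p' \le p$.

Given $r$ and $z$, choose a chain of length $k$ above $r$ in the same way, and a
$k$-model $N \prec \mathfrak A$ containing this chain, $r$, $z$, and $P$.
Lemma \ref{reflect} gives a suitable $k$-model $M \in P$ such that $(N,P,M)$ is a
$k$-reflection.
Since $r$ fits $(N,P,M;\emptyset)$, the first paragraph gives $q$.
\end{proof}

\begin{proposition}\label{cof}
For each $j < n$, the range of any function from $\omega_j^V$ into $H(\lambda)^V$
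in the extension is covered by a ground model set of size $\omega_j$.
Consequently $\p$ preserves all cofinalities.
\end{proposition}

\begin{proof}
For $j = 0$ this follows from strong properness on a stationary set.
For $j > 0$, apply Lemma \ref{twins} with $k = 0$ and with $\mathfrak A$ as in
Lemma \ref{cover}.
Since $\omega_j \subseteq P$, the map $\tau$ is the identity on
$N \cap \omega_j$.
By Proposition \ref{strong} and Lemma \ref{cover}, $q$ forces that $P$ covers the
range.
So the cardinals $\omega_1,\ldots,\omega_n$ remain regular.
Larger regular cardinals remain regular because $|\p| = \lambda$.
\end{proof}

\begin{proposition}
The forcing poset $\p$ preserves GCH.
\end{proposition}

\begin{proof}
GCH at and above $\lambda$ is preserved because $|\p| = \lambda$.
By Proposition \ref{cof}, every subset of $\omega_{n-1}$ in the extension has a
name in $H(\lambda)$.
So there are only $\lambda$ many such subsets.

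Let $k < n-1$, and suppose that $p$ forces that
$\langle \dot X_i : i < \omega_{k+2} \rangle$ is a sequence of distinct functions
from $\omega_k$ to $2$.
Let $\mathfrak A$ have a predicate for the set of $(w,i,\xi,\epsilon)$ such that
$w \Vdash \dot X_i(\xi) = \epsilon$.
Take $p'$ and $P$ from Lemma \ref{twins} with $j = k+1$, and let
$i = \delta(P)$.
By Proposition \ref{cof}, there are $r \le p'$ and $F \subseteq \p$ of size
$\omega_k$ such that $r$ forces that every value of $\dot X_i$ is decided by a
member of $\dot G \cap F$.
Now take $q \le r$ and $(N,P,M)$ as in the lemma with $F \in N$.

Since $M \subseteq P$, we have $\tau(i) < i$.
Let $G$ be a generic filter containing $q$, and let $\xi < \omega_k$.
Some $w \in G \cap F \subseteq N$ forces $\dot X_i(\xi) = \epsilon$ for some
$\epsilon$.
Then $\tau(w)$ forces $\dot X_{\tau(i)}(\xi) = \epsilon$, and $\tau(w) \in G$ by
Proposition \ref{strong}.
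So $q$ forces that $\dot X_i = \dot X_{\tau(i)}$, a contradiction.
\end{proof}

\begin{proposition}
The forcing poset $\p$ forces $\diamondsuit^+$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of $0$-bases of conditions in $G$.
Hypotheses (1) and (2) of Lemma \ref{diamond} follow from Lemma \ref{spine},
Proposition \ref{strong}, and density.

For (3), let $X \subseteq \omega_1$.
By Proposition \ref{cof}, $X$ has a code $f$.
By density, some $p \in G$ contains a tag $(a,f)$, where $a$ is $\emptyset$ or a
$0$-node.
Let $\delta > \delta(a)$ be the height of a $0$-base of some $q \le p$ in $G$.
Applying (C) repeatedly, we get a $1$-symmetry $\rho$ of $q$ which maps this tag
into a $0$-base of height $\delta$.
The domain of $\rho$ is a model which includes $\omega_1$, so by CH it includes
the domain and range of $f$.
If $f(r) = (w,\beta,i)$, then $\rho(f)(r) = (\rho(w),\beta,i)$.
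By Proposition \ref{strong}, $\rho(f)$ has the same trace as $f$.
\end{proof}

This completes the proof of Theorem B.

\bigskip

Two questions remain.
The proof of Theorem B is a recursion through finitely many sizes of models, and
we do not know whether the theorem holds for all regular cardinals above
$\aleph_\omega$.
We also do not know whether Theorem A holds for singular $\lambda$ with
$\cf(\lambda) \le 2^\omega < \lambda$, where \cite{km} gives CH.

\begin{thebibliography}{99}

\bibitem{as} U. Abraham and S. Shelah, \emph{Forcing closed unbounded sets},
J. Symbolic Logic 48 (1983).

\bibitem{ak} D. Asper\'o and A. Karagila, \emph{Methods in higher forcing axioms
(workshop notes)}, arXiv:1912.02123.

\bibitem{am} D. Asper\'o and M. A. Mota, \emph{Forcing consequences of PFA
together with the continuum large}, arXiv:1203.1235.

\bibitem{baum} J. E. Baumgartner, \emph{Applications of the proper forcing
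axiom}, Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{friedman} S.-D. Friedman, \emph{Forcing with finite conditions},
Set Theory: Centre de Recerca Matem\`atica, Barcelona, 2003--2004,
Birkh\"auser, 2006.

\bibitem{km} J. Krueger and M. A. Mota, \emph{Coherent adequate forcing and
preserving CH}, arXiv:1406.3302.

\bibitem{kt} B. Kuzeljevi\'c and S. Todor\v cevi\'c, \emph{Forcing with matrices
of countable elementary submodels}, arXiv:1503.08352.

\bibitem{mitchell} W. J. Mitchell, \emph{Adding closed unbounded subsets of
$\omega_2$ with finite forcing}, Notre Dame J. Formal Logic 46 (2005).

\bibitem{mw} M. A. Mota and W. Weiss, \emph{Generalized symmetric systems and
thin-very tall compact scattered spaces}, arXiv:1507.04026.

\bibitem{neeman} I. Neeman, \emph{Forcing with sequences of models of two types},
Notre Dame J. Formal Logic 55 (2014).

\bibitem{todor} S. Todor\v cevi\'c, \emph{A note on the proper forcing axiom},
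Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984.

\bibitem{velleman} D. Velleman, \emph{Simplified gap-2 morasses},
Ann. Pure Appl. Logic 34 (1987).

\end{thebibliography}

\end{document}
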